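\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\oM}{\overline{M}}
\newcommand{\Rpi}{\mathbf{R}\pi_*}
\newcommand{\Orb}{\mathsf{Orb}}
\newcommand{\Rel}{\mathsf{Rel}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\rel}{\mathrm{rel}}
\DeclareMathOperator{\Cont}{Cont}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\wt}{wt}

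\begin{document}
\title[Roots of every order]{Relative and orbifold Gromov--Witten invariants for roots of every order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Roots of small order}
Curves in a smooth projective variety $X$ with given tangencies to a smooth divisor $D$ can be counted by the relative Gromov--Witten invariants of $(X,D)$, or by the orbifold invariants of the $r$-th root stack $X_r$. Abramovich, Cadman and Wise \cite{ACW} proved that the two counts agree in genus $0$ when $r$ is sufficiently large and divisible. For small $r$ they can differ, as was already seen in the work of Cadman and Chen on the plane cubic \cite{CC}. The extensions of the comparison to higher genus and to negative contact orders \cite{TY,FWY1,FWY2,BNR2,Wang} all keep the assumption that $r$ is large.

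Here we remove this assumption. Theorem~\ref{thm:main} is an identity between the relative and orbifold classes of genus $0$ that holds for every pair $(X,D)$, all contact orders, and every $r\geq1$. It gives their difference as an explicit sum over trees, involving only the two theories being compared. Theorem~\ref{thm:bound} says what ``sufficiently large'' means in every genus. For nef $D$, nonnegative contact orders and curves of class $\beta$ the condition is $r\geq D\cdot\beta$, and Section~\ref{sec:counter} shows that this is optimal in each genus. Theorem~\ref{thm:closed} gives a closed formula for all $r$ when $D$ contains no rational curves, which is the situation of \cite{CC}.

\subsection{Statement of the theorems}\label{sec:statement}
We fix
\begin{itemize}
\item a smooth complex projective variety $X$ and a smooth divisor $D$,
\item an integer $r\geq1$, and
\item a \emph{type} $\Lambda=(g,\beta,k_1,\dots,k_n)$, consisting of a genus, an effective curve class, and integers $k_i$ of any sign with $\sum k_i=D\cdot\beta$.
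\end{itemize}
The zero class counts as effective. Types are always stable, meaning that $\beta\neq0$ or $2g-2+n>0$.

A type has an orbifold class $\Orb_r(\Lambda)$ and a relative class $\Rel(\Lambda)$, which are cycles on the space of stable maps to $X$. For large $R$ the class $\Orb_R(\Lambda)$ is a polynomial $P_\Lambda(R)$ with constant term $\Rel(\Lambda)$. These notions are recalled in Section~\ref{sec:conv}. For $m\in\ZZ$ put
\begin{equation}\label{eq:Gamma}
\Gamma_m(z)=\prod_{\substack{0<l<m\\ l\equiv m \bmod r}}\frac{D+lz}{r},
\qquad
K_m(x,y)=\frac{\Gamma_m(x)-\Gamma_m(-y)}{x+y}.
\end{equation}
Both are polynomials. For $m\leq r$ we have $\Gamma_m=1$ and $K_m=0$. For $r<m\leq 2r$ we have $K_m=(m-r)/r$.

Let $g=0$. A \emph{coloured tree} of type $\Lambda$ is a tree $T$ with legs $1,\dots,n$ and the following data.
\begin{enumerate}
\item Each vertex $v$ is either \emph{orbifold} or \emph{relative}, and has an effective class $\beta_v$. These classes add up to $\beta$.
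\item Each edge $e$ joins an orbifold vertex to a relative vertex and has an integer slope $s_e>r$. Its orbifold end has contact order $s_e$ and its relative end has contact order $-s_e$. Leg $i$ has contact order $k_i$.
\item The class and contact orders at each $v$ form a type $\Lambda_v$ of genus $0$.
\end{enumerate}
There are finitely many such trees. The contribution of $T$ is
\begin{multline*}
\Cont(T)=\xi_{T*}\Delta^!\bigg(
\prod_{e}K_{s_e}(\psi_e,\psi'_e)
\prod_{v\text{ orbifold}}\Big(\Orb_r(\Lambda_v)\prod_{i\in v}\Gamma_{k_i}(\psi_i)\Big)\\
\times\prod_{v\text{ relative}}\Big(\Rel(\Lambda_v)\prod_{i\in v}\Gamma_{-k_i}(-\psi_i)\Big)\bigg).
\end{multline*}
Here $i\in v$ runs over the legs at $v$, and $\psi_e,\psi'_e$ belong to the orbifold and relative ends of $e$. The class $D$ in each factor is evaluated at the corresponding point. The map $\Delta$ is the product of one diagonal of $D$ for each edge, and $\xi_T$ glues stable maps. Let $\rel(T)$ be the number of relative vertices.

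\begin{theorem}\label{thm:main}
For every type $\Lambda$ of genus $0$ and every $r\geq1$,
\[
\sum_T\frac{(-1)^{\rel(T)}}{|\Aut T|}\,\Cont(T)=0 .
\]
In particular, if $|k_i|<r$ for all $i$, then
\[
\Orb_r(\Lambda)=\Rel(\Lambda)-\sum_{T\text{ with an edge}}\frac{(-1)^{\rel(T)}}{|\Aut T|}\,\Cont(T).
\]
\end{theorem}

The slope of an edge is $D\cdot\gamma-\sum_{i\in I}k_i$, where $\gamma$ and $I$ are the class and the legs on its orbifold side. It is therefore at most
\[
\mu=\max_{0\leq\gamma\leq\beta}D\cdot\gamma+\sum_{k_i<0}|k_i|,
\]
where $0\le\gamma\le\beta$ means that $\gamma$ and $\beta-\gamma$ are effective. So there are no correction terms when $r\geq\mu$. The same bound works in every genus.

\begin{theorem}\label{thm:bound}
Let $g$ be arbitrary and let $|k_i|<r$ for all $i$. If $r\geq\mu$, then $\Orb_r(\Lambda)=P_\Lambda(r)$. In particular, if $D$ is nef and $0\le k_i<r$, then
\[
\Big\langle\prod_{i=1}^n\tau_{a_i}(\gamma_i,k_i)\Big\rangle^{X_r}_{0,\beta}
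=\Big\langle\prod_{i=1}^n\tau_{a_i}(\gamma_i,k_i)\Big\rangle^{(X,D)}_{0,\beta}
\qquad\text{for all } r\geq D\cdot\beta .
\]
In no genus can $\mu$ be replaced by $\mu-1$.
\end{theorem}

In the last theorem we only ask that $\sum k_i\equiv D\cdot\beta \bmod r$, so it covers all primary invariants of $X_r$ of genus $0$ and nonzero class. For $B\subset\{1,\dots,n\}$ put $k_B=r-\sum_{i\in B}(r-k_i)$ and $\gamma_B=\prod_{i\in B}\gamma_i$.

\begin{theorem}\label{thm:closed}
Suppose that $D$ contains no rational curve, that $\beta\neq0$, and that $0\leq k_i<r$. Then
\[
\Big\langle\prod_{i=1}^n\tau_0(\gamma_i,k_i)\Big\rangle^{X_r}_{0,\beta}
=\sum_{\mathcal B}\frac1{\nu!}\prod_{B\in\mathcal B}\Big(\frac{k_B}{r}\Big)^{|B|-1}
\Big\langle\tau_0(1,r)^\nu\prod_{B\in\mathcal B}\tau_0(\gamma_B,k_B)\Big\rangle^{(X,D)}_{0,\beta}.
\]
The sum is over set partitions $\mathcal B$ of $\{1,\dots,n\}$ such that $k_B>0$ whenever $|B|>1$, and such that $\nu=(D\cdot\beta-\sum_B k_B)/r$ is nonnegative.
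\end{theorem}

These equations are unitriangular in $n$. For such $D$, a primary relative invariant of genus $0$ can therefore be recovered from the invariants of any one root stack with $r>\max k_i$.

\subsection{Conventions}\label{sec:conv}
Chow groups have rational coefficients, and $\{x\}$ is the fractional part of $x$. Cohomology classes of odd degree contribute the usual signs. Appendix~\ref{app:notation} lists the notation.

\subsubsection{Orbifold classes}
Let $\oM(\Lambda)\subset\oM_{g,n}(X,\beta)$ be the closed substack on which the $i$-th marking maps to $D$ whenever $k_i\neq0$. Let $D_r\subset X_r$ be the root of $D$. Start with the virtual class \cite{AGV} of the stack of twisted stable maps to $X_r$ of genus $g$ and class $\beta$, with age $\{k_i/r\}$ at the $i$-th marking. The marking gerbes are not trivialized. Then
\begin{itemize}
\item take the refined intersection with $D_r$ at each marking for which $k_i$ is a positive multiple of $r$,
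\item multiply by $r$ for each marking with $k_i<0$, and
\item push forward to $\oM(\Lambda)$.
\end{itemize}
The result is $\Orb_r(\Lambda)$. If some $k_i$ is a negative multiple of $r$, that marking need not map to $D$. In that case $\Orb_r(\Lambda)$, and the identity of Theorem~\ref{thm:main}, are taken on the larger stack obtained by dropping this condition.

The classes $\psi_i$ are always those of the coarse curve. For $0\leq k_i<r$, orbifold invariants are integrals of $\prod\psi_i^{a_i}e_i^*\gamma_i$, where $e_i$ is the evaluation map, $\gamma_i\in H^*(X)$ if $k_i=0$, and $\gamma_i\in H^*(D)$ otherwise.

\subsubsection{Relative classes}
We take the comparison for large roots as an input.

\begin{theorem}[\cite{ACW}, \cite{TY}, {\cite[Theorem~3.2]{FWY1}}, {\cite[Theorem~3.1]{FWY2}}]\label{thm:known}
There is a polynomial $P_\Lambda$ with coefficients in $A_*(\oM(\Lambda))$ such that $\Orb_R(\Lambda)=P_\Lambda(R)$ for all sufficiently large $R$. It is constant if $g=0$. If all $k_i\geq0$, then $P_\Lambda(0)$ is the pushforward of the virtual class of relative stable maps of \cite{Li}.
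\end{theorem}

Following Fan, Wu and You, we put $\Rel(\Lambda)=P_\Lambda(0)$ for contact orders of any sign. Relative invariants are integrals over this class. In genus $0$ it is also the pushforward of the refined class of punctured maps \cite[Theorem~A]{BNR2}.

\subsection{Context}
The proof in \cite{ACW} shows that two universal moduli spaces are birational. It uses the inequality $r>2\max_{0\le\gamma\le\beta}|D\cdot\gamma|$, which for nef $D$ is $r>2D\cdot\beta$. Tseng and You \cite{TY} treated all genera for sufficiently large $r$, without divisibility, using the polynomiality results of \cite{JPPZ1,JPPZ2}. Crumplin \cite{Crumplin} described the components of the universal orbifold space, again for $r>2D\cdot\beta$. Comparisons for large roots are also known for normal crossings divisors in genus $0$ \cite{BNR1,BNR2} and for punctured maps in genus $1$ \cite{Wang}.

At the other extreme, $r=1$, Theorem~\ref{thm:main} compares absolute and relative classes. For very ample $D$ that problem was solved by Gathmann's recursion \cite{Ga1}. The closest earlier statements to Theorem~\ref{thm:main} are the mirror theorems of Fan, Tseng and You \cite{FTY} for nef $D$, in which the $\Gamma_m$ appear as hypergeometric factors. Our local formula, Proposition~\ref{prop:local}, is close in spirit to the product formula of Bayer and Cadman \cite{BC}. The coefficients in Theorem~\ref{thm:closed} are those of the change to flat coordinates for an orbifold line \cite{MT}.

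For $g>0$ and $r<\mu$ we do not obtain a general analogue of Theorem~\ref{thm:main}.

\subsection{An example}
Let $D\subset\PP^2$ be a smooth cubic. Take $r=1$, and consider conics with one marking of contact order $6$. The tree consisting of one orbifold vertex contributes
\[
\int_{\oM_{0,1}(\PP^2,2)}\ \prod_{l=0}^5(D+l\psi)=\frac{423}4 .
\]
Two trees have edges. In both, a relative vertex carries the leg, and is joined to one or two orbifold vertices of degree $1$. As $K_3=3D+2\psi-2\psi'$, each of these acts as an insertion of the constant $2$ with contact order $-3$. By the graph formula of \cite{FWY1}, the relative vertex has degree $27$ for lines with contact orders $(6,-3)$, and degree $D\cdot D=9$ for constant maps with contact orders $(6,-3,-3)$. The relative invariant is therefore
\[
\frac{423}4-2\cdot27-\frac12\cdot2^2\cdot9=\frac{135}4,
\]
in agreement with \cite{Ga2}.

\subsection{Counterexample below the bound}\label{sec:counter}
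Let $X=\PP^1$ and let $D$ be a point. Consider maps of genus $g$ and degree $d$ with contact orders $(k_1,k_2,0)$, where $k_1,k_2>0$, and insert $\tau_{2g+d}(\mathrm{pt})$ at the third marking. Here $\mu=d$. By the one-point formula of Okounkov and Pandharipande \cite{OP}, the relative invariant is
\[
I_g(k_1,k_2)=\frac1{d!}\,[z^{2g}]\ S(k_1z)S(k_2z)S(z)^{d-1},\qquad S(z)=\frac{\sinh(z/2)}{z/2}.
\]
This number is positive. We show in Section~\ref{sec:closed} that for $r>\max(k_1,k_2)$ the orbifold invariant is
\begin{equation}\label{eq:line}
\begin{cases}
I_g(k_1,k_2)&\text{if } r\geq d,\\[1mm]
I_g(k_1,k_2)+\dfrac{d-r}{r}\,I_g(d-r,r)&\text{if } r<d.
\end{cases}
\end{equation}
Thus $\Orb_r(\Lambda)\neq P_\Lambda(r)$ whenever $\max(k_1,k_2)<r<d$. Taking $k_1,k_2\geq2$ and $r=d-1$ gives the last assertion of Theorem~\ref{thm:bound}.

\section{Method of proof}

\subsection{An intermediate target}\label{sec:W}
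We use localization on the degeneration to the normal cone, a standard device (see for instance \cite{Iritani}). Let $W$ be the blowup of $X\times\PP^1$ along $D\times0$, and let $\cD$ be the strict transform of $D\times\PP^1$. Write $N$ for the normal bundle of $D$. The fibre of $W$ over $0$ consists of a copy $X_0$ of $X$ and the bundle $Y=\PP(N\oplus\cO)$, which meet in a section $D_\infty$ of $Y$. The divisor $\cD$ is disjoint from $X_0$ and meets $Y$ in the opposite section $D_0$.

Let $\Gm$ act on $\PP^1$ with tangent weight $t$ at $\infty$. The fixed locus in $W$ consists of $X_0$, $D_0$ and the fibre $X_\infty$. The equivariant class of $\cD$ restricts to $D$ on $X_\infty$, and to
\[
w=c_1(N)+t
\]
on $D_0$. The normal bundle of $D_0$ in $\cD$ is trivial of weight $-t$.

Let $\Lambda$ be a type of genus $0$ for $(W,\cD)$ whose class has degree $0$ over $\PP^1$. Every map of this type lands in a fibre. After inverting $t$, virtual localization \cite{GP} splits the equivariant orbifold class as
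\[
\Orb^W_r(\Lambda)=\Orb^0_r(\Lambda)+\frac1t\,\Orb_r(\Lambda).
\]
The first term comes from the fixed loci over $0$. The second comes from $X_\infty$, and is understood to be zero unless the class of $\Lambda$ lies in $H_2(X_\infty)\subset H_2(W)$.

We will see in Lemma~\ref{lem:large} that $\Orb_R^0(\Lambda)$ is a Laurent polynomial in $R$ for large $R$. Let $\Rel^0(\Lambda)$ be the value of this Laurent polynomial at $R=r$, and put
\[
\Rel^W(\Lambda)=\Rel^0(\Lambda)+\frac1t\,\Rel(\Lambda).
\]
By Theorem~\ref{thm:known} and Lagrange interpolation, $\Rel^W(\Lambda)$ is a rational linear combination of finitely many classes $\Orb^W_R(\Lambda)$. Hence it is defined without inverting $t$.

\subsection{Reduction of the main theorem to a cancellation}
Regard the type $\Lambda$ of Theorem~\ref{thm:main} as a type for $(W,\cD)$. Let $Z$ be the alternating sum in that theorem. Let $Z^W$ be the same sum over coloured trees for $(W,\cD)$, formed equivariantly from $\Orb_r^W$ and $\Rel^W$. Let $Z^0$ be the sum over those trees formed from $\Orb^0_r$ and $\Rel^0$.

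\begin{theorem}\label{thm:cancel}
We have $Z^0=0$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:cancel}]
Split each vertex class of $Z^W$ into its two parts. Parts over different points of $\PP^1$ cannot be glued. Over $\infty$, each vertex has a factor $1/t$. Each edge has an excess factor $t$, because we glue along the diagonal of $\cD$ instead of that of $D$. A tree has one more vertex than it has edges, so $Z^W=Z^0+Z/t=Z/t$.

Push forward along the map to $\oM(\Lambda)$ induced by $W\to X$. The action on $\oM(\Lambda)$ is trivial, so the image of $Z^W$ is a polynomial in $t$. Therefore $Z=0$.
\end{proof}

The fixed loci over $0$ depend on $r$ only near $D_0$. Section~\ref{sec:local} treats curves contained in $D_0$, Section~\ref{sec:fixed} lists the contributions of the fixed loci, and Section~\ref{sec:cancel} proves Theorem~\ref{thm:cancel} by inclusion and exclusion. From now on $D$ is replaced by $w$ in the polynomials \eqref{eq:Gamma}.

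\section{The local case}\label{sec:local}

\subsection{Removing the ages}
In this section a type is a tuple $\Lambda=(g,\beta,k_1,\dots,k_n)$ with $\beta\in H_2(D)$ and $\sum k_i=N\cdot\beta$. Let $\oM^r$ be the stack of twisted stable maps to the gerbe $D_r$ with ages $\{k_i/r\}$, and let $\epsilon:\oM^r\to\oM_{g,n}(D,\beta)$ be the forgetful map. Write $\pi$ for the universal curve, $f$ for the universal map, and $L$ for the universal $r$-th root of $f^*N$, with weight $t/r$. Equivariant Euler classes are denoted $\eu$.

The bundle $\cL=L(-\sum\frac{k_i}r p_i)$ has age zero at the markings $p_i$, so it descends to the curve on which they are untwisted. It is an $r$-th root of the degree zero bundle $\cM=f^*N(-\sum k_ip_i)$. Define
\[
U_r(\Lambda)=\prod_{k_i<0}(w+k_i\psi_i)\cdot\epsilon_*\big(\eu(-\Rpi\cL)\cap[\oM^r]^\vir\big),
\]
where each $w$ is evaluated at the corresponding marking. Let $n_-$ be the number of negative $k_i$.

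\begin{lemma}\label{lem:ages}
We have
\[
r^{n_-}\prod_{k_i>0,\ r\mid k_i}\frac wr\cdot\epsilon_*\big(\eu(-\Rpi L)\cap[\oM^r]^\vir\big)
=U_r(\Lambda)\prod_i\frac{\Gamma_{-k_i}(-\psi_i)}{\Gamma_{k_i}(\psi_i)} .
\]
\end{lemma}

\begin{proof}
The direct image of $L$ on the curve with untwisted markings is $\cL(\sum\lfloor k_i/r\rfloor p_i)$. The fibre of $\cL(jp_i)$ at $p_i$ has first Chern class $(w+l\psi_i)/r$, where $l=k_i-jr$. Pass from $\cL$ to $L$ one point at a time. If $k_i>0$, this divides $\eu(-\Rpi\cL)$ by these classes for $0\leq l<k_i$. If $k_i<0$, it multiplies by them for $k_i\leq l<0$.
\end{proof}

\subsection{Chiodo's formula}
At a node with cotangent classes $\psi,\psi'$, put
\[
\theta(x)=e^{c_1(N)/r}\sum_{j\geq1}\frac{B_{j+1}(x)}{(j+1)!}\big(\psi^j-(-\psi')^j\big),
\]
where the $B_j$ are the Bernoulli polynomials. Let $\omega=c_1(\omega_\pi)$. Chiodo's formula \cite{Chiodo}, in the version with a target \cite[Section~2]{JPPZ2}, states that
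\begin{equation}\label{eq:chiodo}
\ch(\Rpi\cL)=\sigma+\frac12\sum_x\delta_{x*}\Big(\frac{\theta(x)}{\psi+\psi'}\Big),
\qquad \sigma=\pi_*\Big(\frac{\omega\, e^{c_1(\cM)/r}}{e^\omega-1}\Big).
\end{equation}
Here $x$ runs over $[0,1)\cap\frac1r\ZZ$. The map $\delta_{x*}$ is the pushforward from the locus of nodes with a chosen branch on which $\cL$ has age $x$, multiplied by the order of the stabilizer of the node. The class $\psi$ belongs to the chosen branch.

Let $\lambda$ be the linear operator that kills degree $0$ and multiplies degree $j\ge1$ by $(-r/t)^j(j-1)!$. Then $\lambda(e^y)=-\log(1+ry/t)$, so
\begin{equation}\label{eq:euler}
\eu(-\Rpi\cL)=(t/r)^{g-1}\exp\big(\lambda\ch(\Rpi\cL)\big).
\end{equation}
We use the standard rule for exponentials of boundary classes \cite[Section~1.3]{JPPZ1}: the exponential of the boundary class with coefficient $\varphi/(\psi+\psi')$ is the sum over dual graphs $A$ of the corresponding strata, with a factor $1/|\Aut A|$, and a factor $(1-e^{-\varphi})/(\psi+\psi')$ for each edge.

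\begin{lemma}\label{lem:laurent}
Suppose that $|\deg\cM|\leq\mu$ on every subcurve of every map in $\oM_{g,n}(D,\beta)$. Then $U_r(\Lambda)$ is given by one Laurent polynomial in $r$ for all $r\geq\max(\mu,1)$.
\end{lemma}

\begin{proof}
Expand \eqref{eq:euler} and push forward, as in \cite[Section~2.4]{JPPZ2}. The result is a sum over a finite set of dual graphs $A$ that is independent of $r$. Orient the edges of $A$, let $\partial$ be its boundary operator, and let $d$ be the multidegree of $\cM$. The term of $A$ is the virtual class of its stratum, multiplied by
\[
\frac{r^{2g-1-h^1(A)}}{|\Aut A|}\Big(\frac tr\Big)^{g-1}e^{\lambda\sigma}
\sum_{\substack{q\in(\ZZ/r)^{E(A)}\\ \partial q=d}}\ \prod_e\frac{1-e^{-\lambda\theta(\{q_e/r\})}}{\psi_e+\psi'_e}.
\]
The coefficients of an edge factor are polynomials in $r^{\pm1}$ and the $B_j(\{q_e/r\})$ with $j\geq2$. Since $B_j(0)=B_j(1)$ for $j\geq2$, Lemma~\ref{lem:brion} applies.
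\end{proof}

\subsection{Genus zero}
Let $g=0$. By Lemma~\ref{lem:laurent}, $U_R(\Lambda)$ is a Laurent polynomial in $R$ for large $R$. Let $U^\rel(\Lambda)$ be its value at $R=r$.

\begin{proposition}\label{prop:local}
For every $r\geq1$,
\[
U_r(\Lambda)=\sum_A\frac1{|\Aut A|}\,\xi_{A*}\Delta^!\bigg(\prod_vU^\rel(\Lambda_v)\prod_e\frac{K_{s_e}(\psi_e,\psi_e')}{\Gamma_{s_e}(\psi_e)}\bigg).
\]
The sum is over directed trees $A$ of total type $\Lambda$, with a type $\Lambda_v$ at each vertex, such that each edge has contact order $s_e>r$ at its tail and $-s_e$ at its head. The class $\psi_e$ belongs to the tail.
\end{proposition}

\begin{proof}
Each node divides the curve into two parts, on which $\cM$ has degrees $s\geq0$ and $-s$. Take the first as the tail. The age of $\cL$ on that branch is $\{s/r\}$. So \eqref{eq:chiodo} is pulled back from $\oM_{0,n}(D,\beta)$, and $\epsilon$ has virtual degree $1/r$. For large $R$ we have $\{s/R\}=s/R$. Hence $U^\rel$ is obtained from the formula for $U_r$ by replacing each $\theta(\{s/r\})$ with $\theta(s/r)$.

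The identity $B_{j+1}(x+1)-B_{j+1}(x)=(j+1)x^j$ gives
\[
\theta(s/r)-\theta(\{s/r\})=\sum_{\substack{0<l<s\\ l\equiv s\bmod r}}\Big(e^{(c_1(N)+l\psi)/r}-e^{(c_1(N)-l\psi')/r}\Big).
\]
Applying $\lambda$, we find that $U_r$ is $U^\rel$ times the exponential of the boundary class with $\varphi=\log\big(\Gamma_s(\psi)/\Gamma_s(-\psi')\big)$. The resulting edge factor is
\[
\frac{1-e^{-\varphi}}{\psi+\psi'}=\frac{K_s(\psi,\psi')}{\Gamma_s(\psi)},
\]
which vanishes for $s\leq r$.

It remains to show that the pullback of $U^\rel$ to a stratum is the product of the $U^\rel(\Lambda_v)$. It is enough to show this for $U_R$ with $R$ large, and for one node $p$ with $s>0$. The age at $p$ is then nonzero, so $\Rpi\cL=\Rpi\cL_1\oplus\Rpi\cL_2(-p)$, where $\cL_1,\cL_2$ are the degree zero roots for the tail and the head. The twist by $-p$ gives a factor $(w-s\psi')/R$. Its numerator is the factor of the new negative marking in the definition of $U_R$. Its denominator turns the degree $1/R$ of $\epsilon$ into the product of the two degrees.
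\end{proof}

\section{Virtual fundamental classes}\label{sec:fixed}

\subsection{Fixed graphs}
Let $W_r$ be the $r$-th root of $W$ along $\cD$. A fixed map to $W_r$ lying over $0$ is described by a bipartite graph, decorated with classes and legs. Its \emph{external} vertices are the connected components of the preimage of $X_0$. Its \emph{internal} vertices are those of the preimage of $D_0$. An edge $e$ is a cover of a fibre of $Y$, of degree $m_e>0$, totally ramified at both ends. A vertex is \emph{unstable} if it is a single point. It is then an unmarked end of an edge, a marked end of an edge, or a node between two edges.

In genus $0$ the graph is a tree. Cut the curve at the internal end of an edge $e$. Let $\gamma$ and $I$ be the class and the legs of the part containing $e$; a leg at the cutting point is not counted in $I$. The \emph{slope} of $e$ is
\[
s_e=\cD\cdot\gamma-\sum_{i\in I}k_i .
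\]
A stable internal vertex $v$, with contact orders $k_i$ at its legs and $-s_e$ at its edges, is a type $\Lambda_v$ in the sense of Section~\ref{sec:local}. The three kinds of unstable internal vertex have $s_e=0$, $s_e=k_i$, and $s_e+s_{e'}=0$, respectively.

A graph contributes to $\Orb_r^0(\Lambda)$ under two conditions. The ages must match, which means that $s_e\equiv m_e\bmod r$ for all $e$. Also, a leg at an external vertex must have $k_i\leq0$ and $r\mid k_i$, since every other marking maps to $\cD$. We call such graphs \emph{fixed graphs}. As $\cD$ has degree $0$ on an external vertex $u$ and degree $m_e$ on an edge,
\begin{equation}\label{eq:external}
\sum_{e\ni u}(s_e-m_e)=-\sum_{i\in u}k_i\ \geq0 .
\end{equation}

A fixed graph is \emph{balanced} if $s_e=m_e$ for every edge. In that case all legs at external vertices have $k_i=0$, and every unstable internal vertex is a marked end with $k_i=m_e$. The set of balanced graphs does not depend on $r$.

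\subsection{Their contributions}\label{sec:weights}
Put
\[
h_m=\Gamma_m(-w/m)=\prod_{0<j<m/r}\frac{jw}{m}.
\]

\begin{proposition}\label{prop:weights}
The class $\Orb^0_r(\Lambda)$ is a sum over fixed graphs $G$. The term of $G$ is $1/|\Aut G|$ times the class obtained by multiplying the following factors and gluing along the diagonals of $D$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{w:common} For each external vertex and each edge, a factor that depends neither on $r$ nor on the contact orders and slopes. For each internal vertex, $-1/t$.
\item\label{w:vertex} For each stable internal vertex, $U_r(\Lambda_v)$.
\item\label{w:leg} For each leg of contact order $k$ at a stable internal vertex, $\Gamma_{-k}(-\psi)/\Gamma_k(\psi)$.
\item\label{w:edge} For each edge of degree $m$ and slope $s>0$ at a stable internal vertex,
\[
\frac{\Gamma_s(-\psi)}{h_m\,(w/m-\psi)},
\]
where $\psi$ is the cotangent class on the vertex.
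\item\label{w:end} For each edge of degree $m$ whose internal end is a marking of positive contact order, $1/h_m$. At this marking $\psi=-w/m$.
\item\label{w:rest} For each remaining edge and each remaining unstable internal vertex, a factor whose form depends only on $r$ and on the degrees and slopes of the edges involved.
\end{enumerate}
\end{proposition}

\begin{proof}
We apply \cite{GP} and keep track of the factors that involve $r$; compare \cite[Section~3]{JPPZ2}. Let $L$ be the $r$-th root of $\cO(\cD)$. In equivariant $K$-theory,
\[
T_{W_r}=\big(T_W(-\log\cD)-\cO\big)+L .
\]
The cohomology of the first term is computed on the coarse curve, and factors over vertices and edges by the normalization sequence. Along $D_0$ its moving part is a trivial line of weight $-t$. Together with the external vertices, their nodes, and the automorphisms of the edges, this gives \ref{w:common}.

The bundle $L$ is equivariantly trivial on external vertices. On an edge of degree $m$ it has degree $m/r$. Its sections vanishing at both ends have weights $jw/m$ for $0<j<m/r$, and the corresponding $H^1$ is zero. So the moving part of $\Rpi L$ contributes $1/h_m$ for each edge and $\eu(-\Rpi L)$ for each internal vertex. At an unstable internal vertex the latter is $r/w$ if the point is untwisted, and $1$ otherwise. At a marking with $k_i>0$ and $r\mid k_i$, the factor $r/w$ is cancelled by the intersection with the root of $\cD$. This gives \ref{w:end}.

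Consider a node between an edge and a stable internal vertex, with stabilizer of order $r'$. Its smoothing contributes $r'/(w/m-\psi)$. Gluing over the rigidified inertia stack, instead of over $D$, contributes $r/r'$. The product is $r/(w/m-\psi)$.

Now apply Lemma~\ref{lem:ages} to each $\Lambda_v$. For the legs, the normalizing factors on its left side come from the definition of $\Orb_r$. For an edge with $s>0$, the factor $r$ comes from the node. This gives \ref{w:vertex}--\ref{w:edge}. All the factors left over are of the form \ref{w:rest}.
\end{proof}

\begin{lemma}\label{lem:large}
For large $R$, the class $\Orb^0_R(\Lambda)$ is a Laurent polynomial in $R$. Its value $\Rel^0(\Lambda)$ at $R=r$ is a sum over balanced graphs. The factors are \ref{w:common}, the class $U^\rel(\Lambda_v)$ for each stable internal vertex, and $1/(w/m-\psi)$ for each edge at such a vertex.
\end{lemma}

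\begin{proof}
There are finitely many decorated graphs of the given class. For large $R$ the congruences therefore force $s_e=m_e$, and all the polynomials $\Gamma$ that occur, formed with $R$ in place of $r$, equal $1$. The only remaining dependence on $R$ is through the classes $U_R(\Lambda_v)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:cancel}}\label{sec:cancel}

\subsection{Linked graphs}
We expand Proposition~\ref{prop:weights} further. For \ref{w:vertex} we use Proposition~\ref{prop:local}. For \ref{w:edge} we use the definition of $K_s$, in the form
\begin{equation}\label{eq:split}
\frac{\Gamma_s(-\psi)}{h_m\,(w/m-\psi)}
=\frac{K_s(-w/m,\psi)}{h_m}+\frac{\Gamma_s(-w/m)}{h_m\,(w/m-\psi)} .
\end{equation}

A \emph{linked graph} $H$ is a collection of fixed graphs, called \emph{pieces}, joined into a tree by directed \emph{links}. The tail of a link is a leg of contact order $s>r$ on one piece. Its head is a leg of contact order $-s$ at a stable internal vertex of another piece. The unused legs are the legs of $H$.

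To define the class $\wt(H)$, give each piece the factors of Proposition~\ref{prop:weights}, with three changes:
\begin{itemize}
\item replace $U_r$ by $U^\rel$ in \ref{w:vertex},
\item omit \ref{w:leg} at the heads of links, and
\item replace \ref{w:edge} by the second term of \eqref{eq:split}.
\end{itemize}
Then multiply by $K_s(\psi,\psi')$ for each link, with $\psi$ at the tail, and glue each link along the diagonal of $\cD$.

\begin{lemma}\label{lem:linked}
We have $\Orb^0_r(\Lambda)=\sum_H\wt(H)/|\Aut H|$, where $H$ runs over linked graphs of total type $\Lambda$.
\end{lemma}

\begin{proof}
The tail of a link has positive contact order, so it lies at an internal vertex. If that vertex is stable, the link and the factor \ref{w:leg} at its tail together contribute $K_s(\psi,\psi')/\Gamma_s(\psi)$. These links are the edges of the trees in Proposition~\ref{prop:local}. If the tail is the end of an edge of degree $m$, the link and the factor \ref{w:end} together contribute $K_s(-w/m,\psi')/h_m$. These links record the choice of the first term in \eqref{eq:split}, which is zero unless $s>r$.

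In either case, introducing a link creates one more internal vertex. Its factor $-1/t$ cancels the excess factor $-t$ from gluing along $\cD$ instead of $D_0$. No slope changes, so the other factors are unaffected. Thus linked graphs index the terms of the expansion.
\end{proof}

\subsection{Sinks}
A \emph{sink} of $H$ is a piece that contains no tail of a link. Every linked graph has a sink, since it is a finite directed tree. Put
\[
\wt'(H)=\wt(H)\prod_{i=1}^n\Gamma_{k_i}(\psi_i),
\]
where the product is over the legs of $H$.

\begin{lemma}\label{lem:sink}
If $H$ has a sink that is not balanced, then $\wt'(H)=0$. The factors that a balanced sink contributes to $\wt'(H)$ are its factors in $\Rel^0$, together with $\Gamma_{-k_i}(-\psi_i)$ for each leg $i$ of $H$ that it carries.
\end{lemma}

\begin{proof}
Suppose that $s>m>0$ and $s\equiv m\bmod r$. Then the factor $l=m$ occurs in $\Gamma_s$, so
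\begin{equation}\label{eq:zero}
\Gamma_s(-w/m)=0 .
\end{equation}
Assume that $\wt'(H)\neq0$, and consider an internal vertex $v$ of a sink.
\begin{itemize}
\item If $v$ is stable, every edge at $v$ has $s_e\leq m_e$. Otherwise the second term of \eqref{eq:split} vanishes by \eqref{eq:zero}.
\item If $v$ is a marked end, its marking is a leg $i$ of $H$, because a sink has no tails and heads lie on stable vertices. The factor $\Gamma_{k_i}(-w/m_e)$ is present, so $s_e=k_i\leq m_e$.
\item If $v$ is an unmarked end or a node, then $\sum_{e\ni v}s_e=0<\sum_{e\ni v}m_e$.
\end{itemize}
On the other hand, \eqref{eq:external} shows that the sum of $s_e-m_e$ over all edges of the sink is nonnegative. So the third case does not occur, and $s_e=m_e$ for every edge.

On a balanced sink we have $\Gamma_{s_e}(-w/m_e)=h_{m_e}$. The second term of \eqref{eq:split} is then $1/(w/m-\psi)$. At a leg with $k_i>0$, the factor $\Gamma_{k_i}(\psi_i)$ cancels \ref{w:leg} or \ref{w:end}. At a leg with $k_i<0$, the factor \ref{w:leg} is $\Gamma_{-k_i}(-\psi_i)$. There are no factors \ref{w:rest}. The claim now follows from Lemma~\ref{lem:large}.
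\end{proof}

\subsection{Conclusion}
Take a coloured tree $T$ occurring in $Z^0$. Expand its orbifold vertices by Lemma~\ref{lem:linked} and its relative vertices by Lemma~\ref{lem:large}. Regard the edges of $T$ as further links, directed towards the relative vertices. Their heads lie at stable internal vertices, as do all negative legs of a balanced graph. We obtain a linked graph $H$ of type $\Lambda$ and a set $S$ of balanced sinks, one for each relative vertex of $T$.

Conversely, let $S$ be any set of balanced sinks of a linked graph $H$. No two sinks are adjacent. Declare the members of $S$ to be relative vertices, and the connected components of the rest of $H$ to be orbifold vertices. This gives a coloured tree and a term of its expansion. The two constructions are mutually inverse and respect isomorphisms.

By Lemma~\ref{lem:sink}, the term indexed by $(H,S)$ is $(-1)^{|S|}\wt'(H)$. Therefore
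\[
Z^0=\sum_H\frac{\wt'(H)}{|\Aut H|}\sum_{S}(-1)^{|S|},
\]
where $S$ runs over all sets of balanced sinks of $H$. If $H$ has a balanced sink, the inner sum is zero. If not, it has an unbalanced sink, and $\wt'(H)=0$. This proves Theorem~\ref{thm:cancel}, and with it Theorem~\ref{thm:main}. \qed

\section{Proof of Theorem~\ref{thm:bound}}

\subsection{The graphs that occur}
Let $g$ be arbitrary, with $r\geq\mu$ and $r>|k_i|$ for all $i$. We will show that $\Orb_r(\Lambda)$ is given by one Laurent polynomial on this whole range. That Laurent polynomial must then be $P_\Lambda$, by Theorem~\ref{thm:known}.

We begin as in \cite[Sections~2 and~3]{TY} and \cite[Section~3.4]{FWY2}. Let $Y_r$ be the root of $Y$ along $D_0$. The degeneration formula \cite{AF} writes $\Orb_r(\Lambda)$ as a sum of classes glued from relative virtual classes of $(X,D)$ and of $(Y_r,D_\infty)$. Compute the latter by localization for the fibrewise action \cite{GV}, push forward to $\oM(\Lambda)$, and take the coefficient of $t^0$.

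The terms are indexed by graphs with internal vertices and edges as in Section~\ref{sec:fixed}. The external vertices are replaced by rubber maps and relative maps to $(X,D)$, whose contributions do not involve $r$. All legs with $k_i\neq0$ are at internal vertices. We use the same symbol $\beta_v$ for the class of an internal vertex and its image in $X$. Computing the degree of $D_0$ gives
\begin{equation}\label{eq:total}
\sum_em_e=D\cdot\beta',\qquad\text{where }\beta'=\beta-\sum_{v\text{ internal}}\beta_v .
\end{equation}
The class $\beta'$ satisfies $0\le\beta'\le\beta$. In particular, $m_e\leq\mu\leq r$.

A graph occurs for a given $r$ if and only if $r$ divides
\[
b_v=D\cdot\beta_v-\sum_{i\in v}k_i+\sum_{e\ni v}m_e
\]
for every internal vertex $v$. By \eqref{eq:total}, $\sum_vb_v=0$. If $v$ has no edge, it is the whole curve and $b_v=0$. Otherwise
\[
b_v>D\cdot\beta_v-\sum_{i\in v}k_i=-D\cdot(\beta-\beta_v)+\sum_{i\notin v}k_i\geq-\mu\geq-r,
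\]
so $b_v\geq0$. Hence the graphs that occur are exactly those with all $b_v=0$. This condition does not depend on $r$.

\subsection{Conclusion}
The factors that involve $r$ come from $\Rpi L$ and from the nodes at internal vertices. Their computation in the proof of Proposition~\ref{prop:weights} is valid in any genus. Since $m_e\leq r$, we have $h_{m_e}=1$. Since $b_v=0$, every unstable internal vertex is a marked end with $k_i=m_e$, and contributes $1$.

At a stable internal vertex, the contact orders $k_i$ and $-m_e$ form a type $\Lambda_v$. By Lemma~\ref{lem:ages}, the vertex contributes
\[
U_r(\Lambda_v)\prod_{e\ni v}\frac1{w/m_e-\psi_e}.
\]
Consider a subcurve of class $\gamma$ in this vertex. By \eqref{eq:total}, the degree of $\cM$ on it is at most
\[
D\cdot(\gamma+\beta')+\sum_{k_i<0}|k_i|\leq\mu ,
\]
because $0\leq\gamma+\beta'\leq\beta$. The same bound for the complementary subcurve shows that the degree is at least $-\mu$. By Lemma~\ref{lem:laurent}, $U_r(\Lambda_v)$ is a Laurent polynomial on the whole range, and hence so is $\Orb_r(\Lambda)$.

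If $D$ is nef and all $k_i\geq0$, then $\mu=D\cdot\beta$. If $g=0$, then $P_\Lambda$ is the constant $\Rel(\Lambda)$. Optimality follows from \eqref{eq:line}, which is proved in the next section. \qed

\section{Proof of Theorem~\ref{thm:closed}}\label{sec:closed}

\subsection{Maps to a fibre}
Let $\PP^1_r$ be the $r$-th root of $\PP^1$ at $0$. Consider connected maps of genus $g'$ and degree $m>0$ to $(\PP^1_r,\infty)$, with $\ell\geq1$ relative points and a set $B$ of further markings of ages $k_i/r\in[0,1)$. The virtual dimension is the integer
\[
2g'-2+\ell+\frac mr+\sum_{i\in B}\Big(1-\frac{k_i}r\Big).
\]
It is strictly greater than $2g'-2+\ell$. So it is nonnegative, and it vanishes if and only if $g'=0$, $\ell=1$ and $m=k_B$.

\begin{lemma}\label{lem:cap}
In virtual dimension zero, the degree of the virtual class is $c_B/m$, where $c_\varnothing=1$ and $c_B=(m/r)^{|B|-1}$ for $B\neq\varnothing$.
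\end{lemma}

\begin{proof}
We localize, using the factors from Section~\ref{sec:weights} with $w=t$. The logarithmic tangent bundle of $(\PP^1_r,\infty)$ is $L$. An internal vertex with legs $I\subset B$ has total edge degree congruent to $k_I$ modulo $r$. If $I\neq B$, then $m<k_I\leq r$, so this is impossible. It follows that there is one internal vertex, and it carries all of $B$. As the curve has genus $0$ and one relative point, there is one edge and no rubber.

The automorphisms of the edge give $1/m$, and $h_m=1$. If $|B|=1$ there are no other factors. If $B=\varnothing$, then $m=r$, and the factor $r/t$ at the unmarked end cancels the factor $t/m$ from the vector field that moves this end.

Let $|B|\geq2$. On the vertex, $L$ is a torsion bundle with nonzero ages $k_i/r$ and $1-m/r$, whose sum is $|B|$. The ages of $L^{-1}$ add up to $1$. By Riemann--Roch, $-\Rpi L$ is a vector bundle of rank $|B|-1$, and $\Rpi L^{-1}=0$. Mumford's relation for eigenbundles \cite{BGP} says that $R^1\pi_*L\oplus(R^1\pi_*L^{-1})^\vee$ has total Chern class $1$. Hence $\eu(-\Rpi L)=(t/r)^{|B|-1}$. The factor $r$ of the node cancels the degree of $\epsilon$, and
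\[
c_B=\int_{\oM_{0,|B|+1}}\frac{(t/r)^{|B|-1}}{t/m-\psi}=\Big(\frac mr\Big)^{|B|-1}.\qedhere
\]
\end{proof}

\subsection{Conclusion}
Apply the degeneration formula \cite{AF} for $X\cup_DY_r$, in the form given in \cite[Section~2]{TY}. Since $D$ has no rational curves, each connected component of the part of the curve in $Y_r$ lies in a fibre. Since $\beta\neq0$, each has a relative point. Its moduli space is a bundle over $D$ whose fibre is one of the spaces just considered, and all its insertions are pulled back from $D$. Its invariant is therefore zero unless the fibre has virtual dimension zero.

By Lemma~\ref{lem:cap} and the gluing multiplicity $m$, a component with markings $B$ then acts as the insertion $c_B\,\tau_0(\gamma_B,k_B)$ in a relative invariant of $(X,D)$. That invariant is connected, because each such component has $\ell=1$. Markings with $k_i=0$ stay on the side of $X$. The $\nu$ components with $B=\varnothing$ give $\tau_0(1,r)^\nu/\nu!$. This proves Theorem~\ref{thm:closed}.

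In the example of Section~\ref{sec:counter}, $D$ is a point, so the same argument applies in every genus. We specialize the point insertion to the side of $X$. The two twisted markings either lie on separate components, or form a block with $k_B=d-r>0$, in which case $\nu=1$. This gives \eqref{eq:line}. \qed

\appendix
\numberwithin{equation}{section}

\section{Sums over weightings}

For large $r$, the following lemma is part of Pixton's polynomiality theorem \cite[Appendix~A]{JPPZ1}. We need it with the exact range of $r$.

\begin{lemma}\label{lem:brion}
Let $(V,E)$ be a connected oriented graph with boundary operator $\partial$, and let $\mu\geq1$. Let $d\in\ZZ^V$ have total sum zero, and suppose that $d(S)=\sum_{v\in S}d_v$ satisfies $|d(S)|\leq\mu$ for all $S\subset V$. Let $F_e$ be polynomials with $F_e(0)=F_e(1)$. Then
\[
\sum_{q\in(\ZZ/r)^E,\ \partial q=d}\ \prod_eF_e(\{q_e/r\})
\]
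is given by one Laurent polynomial in $r$ for all $r\geq\mu$.
\end{lemma}

\begin{proof}
Choose $\eta\in\QQ^E$ with $0<|\eta_e|<1$ such that $d'=d+\partial\eta$ satisfies $0<|d'(S)|<\mu$ for every nonempty proper subset $S$. To find one, solve $\partial\eta=-\varepsilon d$ with $\eta$ and $\varepsilon>0$ small, and perturb generically.

The integers $q_e$ with $0\leq q_e+\eta_e\leq r$ are either $0,\dots,r-1$ or $1,\dots,r$. As $F_e(0)=F_e(1)$, our sum is the sum of $\prod F_e(q_e/r)$ over the lattice points of the polytopes
\[
\Pi_c(r)=\{q\in\RR^E:\ \partial q=d+rc,\ \ 0\leq q_e+\eta_e\leq r\},
\]
where $c\in\ZZ^V$ has total sum zero.

Put $u=(q+\eta)/r$, so that $\partial u=d'/r+c$. Every vertex of $\Pi_c(r)$ is obtained by choosing a spanning tree and setting $u_e\in\{0,1\}$ on the edges outside it. For an edge of the tree with fundamental cut $S$, the value $u_e$ is then $\pm d'(S)/r$ plus an integer independent of $r$. For $r\geq\mu$ we have $0<|d'(S)/r|<1$. So this value is never $0$ or $1$, and whether it lies between them does not depend on $r$. Thus the same finitely many polytopes are nonempty for all $r\geq\mu$, they are simple, and their vertices come from the same choices.

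At such a vertex, the $q_e$ outside the tree are integral coordinates on the affine lattice $\partial q=d+rc$. The lattice points of the tangent cone are cut out by one inequality for each coordinate, either $q_e\geq\lceil-\eta_e\rceil$ or $q_e\leq r+\lfloor-\eta_e\rfloor$. Their generating function is therefore
\[
\frac{e^{\langle y,\,p+rp'\rangle}}{\prod_j\big(1-e^{\langle y,z_j\rangle}\big)},
\]
where the integer vectors $p,p'$ and the signed fundamental cycles $z_j$ do not depend on $r$. Brion's theorem \cite{Brion} says that the sum of these functions over the vertices equals $\sum e^{\langle y,q\rangle}$, taken over the lattice points of $\Pi_c(r)$. Each homogeneous part in $y$ is a polynomial in $r$. Hence so is the sum of any monomial in $q$, and the lemma follows.
\end{proof}

\section{Notation index}\label{app:notation}

\begin{center}
\begin{tabular}{lll}
$\Lambda$, $\mu$ & a type, and the bound on its slopes & Section~\ref{sec:statement}\\
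$\Gamma_m$, $K_m$ & leg and edge polynomials & Section~\ref{sec:statement}\\
$\Orb_r$, $\Rel$ & orbifold and relative classes & Section~\ref{sec:conv}\\
$P_\Lambda$ & polynomial giving $\Orb_R$ for large $R$ & Section~\ref{sec:conv}\\
$(W,\cD)$, $w$ & intermediate target, class of $\cD$ on $D_0$ & Section~\ref{sec:W}\\
$\Orb^0_r$, $\Rel^0$ & contributions of fixed loci over $0$ & Section~\ref{sec:W}\\
$U_r$, $U^\rel$ & classes of curves inside $D_0$ & Section~\ref{sec:local}\\
$m_e$, $s_e$, $h_m$ & degree, slope and Euler factor of an edge & Section~\ref{sec:fixed}
\end{tabular}
\end{center}

\end{document}
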